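\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\bu}{\bullet}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\modl}{{\operatorname{\mathsf{--mod}}}}
\newcommand{\contra}{{\operatorname{\mathsf{--contra}}}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}
\newcommand{\boL}{\mathbb L}
\newcommand{\R}{\mathfrak R}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
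\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Perpendicular subcategories in module categories]
{Perpendicular subcategories in module categories: \\
projective dimension one, unbounded complexes, \\
and weak Vop\v enka's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positselski realized every locally presentable abelian category with a projective generator as the right perpendicular subcategory to a set of modules, by an embedding that is fully faithful on the bounded above derived categories. We strengthen this theorem in three ways. First, one cyclic flat module of projective dimension at most~$1$ suffices. Second, we determine exactly when there is an embedding that is fully faithful on the unbounded derived categories, and show that there is none for the contramodules over a certain commutative local topological ring. Third, we weaken Vop\v enka's principle, which was used to pass from sets to classes. Given a proper class of strongly compact cardinals, all full subcategories of module categories closed under kernels, cokernels, and products are locally presentable if and only if weak Vop\v enka's principle holds. With no additional assumption, this principle is equivalent to the existence of a generator in every such subcategory.
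\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\medskip

\subsection{{}}
For a left module $E$ over an associative ring $R$, let $E^\perp$ be the category of all left $R$-modules $M$ with $\Hom_R(E,M)=0=\Ext^1_R(E,M)$. Geigle and Lenzing~\cite[Proposition~1.1]{GL} observed that $E^\perp$ is abelian when $E$ has projective dimension at most~$1$. The standard example is the category $\boZ[p^{-1}]^\perp$ of Ext-$p$-complete abelian groups. Such categories are locally presentable and have a projective generator, as do the categories of contramodules over topological rings.

Positselski~\cite[Theorem~4.10 and Corollary~4.11]{Pper} proved a converse, building on~\cite{Isb} and~\cite{PS}. Every locally presentable abelian category $\sB$ with a projective generator embeds exactly into a module category $S\modl$ as the right perpendicular subcategory to a set of modules, and the embedding can be chosen so that $\sD^-(\sB)\rarrow\sD^-(S\modl)$ is fully faithful. This leaves three questions. Which modules are needed? What happens for unbounded complexes? And how much set theory does it take to replace sets of modules by classes?

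\subsection{{}}
Section~0.6 of~\cite{Pper} states that modules of projective dimension at most~$1$ do not suffice. This is true of many particular embeddings, but for abstract categories they do suffice. We show that \emph{every locally presentable abelian category with a projective generator is equivalent to $E^\perp$ for a single cyclic flat module $E$ of projective dimension at most~$1$} (Theorem~\ref{pd-one-thm}). The ring and the functor are those of~\cite{Pper}. What is new is the observation that one of the morphisms used there to describe the image is a monomorphism between free modules. This also gives a short proof of the theorem on $\sD^-$ which does not use $\kappa$-flat modules.

\subsection{{}}
Section~0.7 of~\cite{Pper} names full faithfulness on the unbounded derived categories as the ultimate goal. We prove that \emph{this goal cannot always be reached}. There is a commutative local topological ring $\R$ such that no exact functor from $\R\contra$ to a module category is fully faithful even on $\sD^+$ (Theorem~\ref{counterexample-thm}).

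In fact, we find the only obstruction. An embedding that is fully faithful on unbounded derived categories exists if and only if one explicit sequence of countable coproducts of projectives in $\sB$ is always exact, and in that case the embedding onto $E^\perp$ has this property (Theorem~\ref{unbounded-thm}). The obstruction is dual to the one in Neeman's derived categories that are not left-complete~\cite{Nee}, which suggested looking for it.

\subsection{{}}
Call a full subcategory of an abelian category with products \emph{complete exact} if it is closed under isomorphisms, kernels, cokernels, and products. Every abelian, exactly embedded right perpendicular subcategory to a class of modules or morphisms, in any of the senses of~\cite[Section~4]{Pper}, is of this kind. Under Vop\v enka's principle, all complete exact subcategories of $R\modl$ are accessibly embedded and locally presentable~\cite[Corollary~6.24]{AR}. This is how the smallness conditions are removed in~\cite{Pper}. For orthogonality classes in general the principle is necessary, already for $R=\boZ$, by a theorem of Prze\'zdziecki~\cite{Prz}. Weaker hypotheses suffice for classes of bounded logical complexity~\cite{BCMR}.

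We show that closedness under cokernels changes the situation, with no restriction on complexity. \emph{Weak Vop\v enka's principle and a proper class of strongly compact cardinals suffice} (Theorem~\ref{accessible-thm}). This hypothesis is strictly weaker than Vop\v enka's principle. Conversely, \emph{if weak Vop\v enka's principle fails, then some complete exact subcategory of a module category has no set of generators} (Theorem~\ref{no-generator-thm}). So, in the presence of a proper class of strongly compact cardinals, the accessibility condition in~\cite[Corollary~4.11]{Pper} is redundant precisely when weak Vop\v enka's principle holds. The first of these two theorems uses Wilson's large cardinal characterization of the principle~\cite{Wil}. The second one uses Prze\'zdziecki's method of linearizing graphs, to which we add control over cokernels.

Two points remain open. We do not know whether the strongly compact cardinals are needed. Nor do we show that the subcategory in Theorem~\ref{no-generator-thm} is perpendicular to a class, so necessity is proved only for complete exact subcategories in general.

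\subsection{{}}
Rings are associative and unital, and modules are left modules. We write $A^{(X)}$ and $A^X$ for the coproduct and the product of $X$ copies of an object~$A$. Our terminology for presentable objects is that of~\cite{AR}. Sections~\ref{pd-one-secn} and~\ref{derived-secn} need no set-theoretic hypotheses. In Sections~\ref{accessible-secn} and~\ref{no-generator-secn} we work in G\"odel--Bernays set theory with global choice.

\Section{A Flat Module of Projective Dimension One} \label{pd-one-secn}

In this section and the next one, $\sB$ is a locally presentable abelian category with a projective generator~$P$. Choose an infinite cardinal $\lambda$ such that $P$ is $\lambda^+$-presentable. As in~\cite[Section~6]{Pper}, put
$$
 Q=P^{(\lambda)},\qquad S=\Hom_\sB(Q,Q)^\rop,\qquad
 \Theta=\Hom_\sB(Q,{-})\colon\sB\rarrow S\modl.
$$
Then $Q$ is a $\lambda^+$-presentable projective generator, and $Q^{(\lambda)}\simeq Q$. The functor $\Theta$ is exact, and it preserves products and $\lambda^+$-directed colimits.

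For a set $X$, the coproduct injections $Q\rarrow Q^{(X)}$ define an $S$-module map
$$
 \theta_X\colon S^{(X)}\rarrow\Theta(Q^{(X)}).
$$
It is injective, as one sees by composing with the projections $Q^{(X)}\rarrow Q$. Put $E_X=\coker\theta_X$ and $E=E_\lambda$.

\begin{lem} \label{E-lemma}
\textup{(a)} The module $E$ is cyclic, flat, and of projective dimension at most~$1$. \par
\textup{(b)} A module $M$ belongs to $E^\perp$ if and only if\/ $\Hom_S(\theta_\lambda,M)$ is bijective. The subcategory $E^\perp\subset S\modl$ is complete exact.
\end{lem}

\begin{proof}
An isomorphism $Q^{(\lambda)}\simeq Q$ identifies the target of $\theta_\lambda$ with~$S$. So $\theta_\lambda$ is a two-term free resolution of the cyclic module~$E$. The image of $\theta_\lambda$ is $\bigoplus_{i<\lambda}Se_i$, where the $e_i\in S$ are the orthogonal projectors onto the summands of $Q^{(\lambda)}$. Hence $E$ is the direct limit of the projective modules $S/\bigoplus_{i\in I}Se_i$ over the finite sets $I\subset\lambda$. This proves~(a) and the first assertion of~(b). The second assertion holds because $\Hom_S(\theta_\lambda,{-})$ is a morphism between two exact functors preserving products.
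\end{proof}

\begin{lem} \label{vanishing-lemma}
Let $C$ be a complex of $S$-modules whose cohomology modules belong to $E^\perp$. Then\/ $\Hom_{\sD(S\modl)}(E_X,C[n])=0$ for every set $X$ and every $n\in\boZ$.
\end{lem}

\begin{proof}
Let $\sL\subset\sD(S\modl)$ consist of the complexes with no nonzero morphisms to any $C[n]$. This is a triangulated subcategory closed under direct sums and summands. A bounded above complex with terms in $\sL$ belongs to $\sL$, being the homotopy colimit of its bounded silly truncations.

The source and the target of $\theta_\lambda$ are free, so $\Hom_S(\theta_\lambda,C)$ induces the bijections $\Hom_S(\theta_\lambda,H^nC)$ on cohomology. Thus $E\in\sL$. For $|X|\le\lambda$, the module $E_X$ is a direct summand of~$E$.

For $|X|>\lambda$, the object $Q^{(X)}$ is the $\lambda^+$-directed colimit of the objects $Q^{(Z)}$ over the subsets $Z\subset X$ of cardinality~$\lambda$. Hence $E_X=\varinjlim_Z E_Z$, where $E_Z\simeq E$. As direct limits of modules are exact, the bar complex
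$$
 \dotsb\rarrow\bigoplus\nolimits_{Z_0\subset Z_1}E_{Z_0}
 \rarrow\bigoplus\nolimits_{Z_0}E_{Z_0}
$$
is a resolution of $E_X$. Its terms belong to $\sL$, so $E_X\in\sL$.
\end{proof}

\begin{thm} \label{pd-one-thm}
The functor\/ $\Theta$ is an equivalence between\/ $\sB$ and $E^\perp\subset S\modl$. Consequently, a category is locally presentable and abelian with a projective generator if and only if it is equivalent to the right perpendicular subcategory to one cyclic flat module of projective dimension at most~$1$.
\end{thm}

\begin{proof}
For $B\in\sB$ and a set $X$, the composition
\begin{equation} \label{composition}
 \Hom_\sB(Q^{(X)},B)\rarrow\Hom_S(\Theta(Q^{(X)}),\Theta(B))
 \xrightarrow{\ \theta_X^*\ }\Theta(B)^X
\end{equation}
is bijective. For $X=\lambda$ the first map is bijective, since $Q^{(\lambda)}\simeq Q$. Hence so is the second one, and $\Theta(B)\in E^\perp$.

By Lemma~\ref{vanishing-lemma}, the map $\theta_X$ induces a bijection
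\begin{equation} \label{freeness}
 \Hom_S(\Theta(Q^{(X)}),M)\simeq M^X
 \qquad\text{for all $X$ and all $M\in E^\perp$}.
\end{equation}
So the first map in~\eqref{composition} is bijective for every~$X$. Every object of $\sB$ is the cokernel of a morphism between copowers of $Q$, and $\Theta$ is exact. Therefore $\Theta$ is fully faithful.

Given $M\in E^\perp$, formula~\eqref{freeness} provides a surjection $\Theta(Q^{(M)})\rarrow M$. Its kernel $K$ lies in $E^\perp$, so there is also a surjection $\Theta(Q^{(K)})\rarrow K$. Thus $M$ is the cokernel of a map $\Theta(Q^{(K)})\rarrow\Theta(Q^{(M)})$, and so belongs to the essential image of~$\Theta$.

The ``if'' part of the last assertion is~\cite[Example~1.3(4)]{Pper}.
\end{proof}

\begin{rem}
One cannot ask for a projective module, nor for a finitely presented one of projective dimension at most~$1$. In both cases the perpendicular subcategory is closed under direct sums, so direct limits in it are exact. They are not exact in $\boZ[p^{-1}]^\perp$, where the direct limit of the monomorphisms $\boZ/p\rarrow\boZ/p^2\rarrow\dotsb$ is zero.
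\end{rem}

\Section{Unbounded Derived Categories} \label{derived-secn}

We keep the notation of Section~\ref{pd-one-secn}. Let $\sG\subset\sD(\sB)$ be the full subcategory of the complexes $C$ for which the map
\begin{equation} \label{derived-hom}
 \Hom_{\sD(\sB)}(C,Y)\rarrow\Hom_{\sD(S\modl)}(\Theta C,\Theta Y)
\end{equation}
is bijective for every $Y\in\sD(\sB)$. It is a triangulated subcategory. The following lemma contains~\cite[Theorem~4.10]{Pper}.

\begin{lem} \label{bounded-above-lemma}
All bounded above complexes belong to\/~$\sG$.
\end{lem}

\begin{proof}
We may assume that $C$ is a bounded above complex of copowers of~$Q$. Choose a homotopy injective resolution $\Theta Y\rarrow J$ \cite{Spa}. Then~\eqref{derived-hom} is obtained by taking $H^0$ of the morphism of complexes
$$
 \phi_C\colon\Hom^\bu_\sB(C,Y)\rarrow\Hom^\bu_S(\Theta C,J).
$$
We claim that $\phi_C$ is a quasi-isomorphism.

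Let $C=Q^{(X)}$. By Lemma~\ref{vanishing-lemma}, the map $\Hom^\bu_S(\theta_X,J)$ is a quasi-isomorphism. Its composition with $\phi_C$ is the quasi-isomorphism $(\Theta Y)^X\rarrow J^X$. This proves the claim for one-term complexes, hence for bounded ones. In general, $\phi_C$ is the projective limit of the corresponding maps for the silly truncations $\sigma_{\ge-n}C$. Both towers have termwise surjective transition maps, so the limit is again a quasi-isomorphism.
\end{proof}

\begin{thm} \label{unbounded-thm}
For a locally presentable abelian category\/ $\sB$ with a projective generator, the following conditions are equivalent: \par
\textup{(a)} the functor\/ $\Theta\colon\sD(\sB)\rarrow\sD(S\modl)$ is fully faithful; \par
\textup{(b)} for some ring $R$, some exact functor\/ $\sB\rarrow R\modl$ induces a fully faithful functor\/ $\sD(\sB)\rarrow\sD(R\modl)$; \par
\textup{(c)} for some ring $R$, some exact functor\/ $\sB\rarrow R\modl$ induces a fully faithful functor\/ $\sD^+(\sB)\rarrow\sD^+(R\modl)$; \par
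\textup{(d)} for any objects $A_1$, $A_2$,~\dots\ of\/ $\sB$ with projective resolutions $P_{n,\bu}\rarrow A_n$, the sequence
\begin{equation} \label{diagonal}
 \coprod\nolimits_{n\ge1}P_{n,n+1}\rarrow
 \coprod\nolimits_{n\ge1}P_{n,n}\rarrow
 \coprod\nolimits_{n\ge1}P_{n,n-1}
\end{equation}
is exact at its middle term.
\end{thm}

\begin{proof}
The implications (a)~$\Longrightarrow$~(b)~$\Longrightarrow$~(c) are clear. For the other two, consider objects $A_n\in\sB$, \,$n\in\boZ$, with projective resolutions $P_{n,\bu}$. Let $A$ be the complex with zero differential having $A_n$ in cohomological degree~$n$. Form the termwise coproduct $K=\coprod_nP_{n,\bu}[-n]$. The augmentations define a morphism $u\colon K\rarrow A$.

As a coproduct of homotopy projective complexes, $K$ is homotopy projective. Hence
\begin{equation} \label{K-coproduct}
 \Hom_{\sD(\sB)}(K,Y)\simeq\prod\nolimits_n\Hom_{\sD(\sB)}(A_n[-n],Y)
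\end{equation}
for every complex~$Y$. Under this identification, composition with $u$ is the restriction along the inclusions $A_n[-n]\rarrow A$. Splitting $K$ into the summands with $n<m$, \,$n=m$, and $n>m$, we also get
\begin{equation} \label{K-cohomology}
 H^m(K)=A_m\oplus H^m\Bigl(\coprod\nolimits_{n>m}P_{n,\bu}[-n]\Bigr).
\end{equation}
The second summand is the homology of~\eqref{diagonal} for the objects $A_{m+1}$, $A_{m+2}$,~\dots

(c)~$\Longrightarrow$~(d): Put $A_n=0$ for $n\le0$. We have to show that $H^0(K)=0$. Let $\Phi$ be a functor as in~(c). The complex $\Phi(A)$ is the coproduct of the $\Phi(A_n)[-n]$ in $\sD(R\modl)$. By full faithfulness and~\eqref{K-coproduct}, every morphism from $K$ to an object of $\sD^+(\sB)$ factors through $u$ in $\sD(\sB)$. Apply this to the canonical morphism $v\colon K\rarrow K^0/dK^{-1}$, whose target is placed in degree~$0$. Since $H^0(A)=0$, we obtain $H^0(v)=0$. But $H^0(v)$ is a monomorphism, so $H^0(K)=0$.

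(d)~$\Longrightarrow$~(a): By~(d) and~\eqref{K-cohomology}, the morphism $u$ is a quasi-isomorphism. So $A$ is the coproduct of the objects $A_n[-n]$ in $\sD(\sB)$, just as $\Theta A$ is the coproduct of their images in $\sD(S\modl)$. By Lemma~\ref{bounded-above-lemma}, it follows that $A\in\sG$. Thus $\sG$ contains every complex with zero differential. For an arbitrary complex $C$, both the subcomplex of cocycles and the quotient of $C$ by it have zero differential. Hence $C\in\sG$.
\end{proof}

Write $\boL_d\coprod_nA_n=H_d(\coprod_nP_{n,\bu})$ for the derived functors of countable coproduct.

\begin{cor}
If\/ $\boL_d\coprod=0$ for some $d\ge1$, then\/ $\sD(\sB)\rarrow\sD(S\modl)$ is fully faithful. In particular, this holds if\/ $\sB$ has exact countable coproducts or finite global dimension.
\end{cor}

\begin{proof}
The finitely many summands of~\eqref{diagonal} with $n<d$ are exact. The homology of the rest is $\boL_d\coprod_{n\ge d}\Omega^{n-d}A_n$, where $\Omega^iA_n$ is the $i$-th syzygy in $P_{n,\bu}$.
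\end{proof}

For the counterexample, we recall a few facts from~\cite[Example~1.3(2)]{Pper}. Let $\R$ be a complete, separated commutative topological ring with a countable base of neighborhoods of zero formed by open ideals. The category $\R\contra$ of $\R$-contramodules is abelian and locally $\aleph_1$-presentable. The forgetful functor from it to abelian groups is exact and faithful. The object $\R$ is a projective generator, and the coproduct of countably many copies of it is the module $\R[[\omega]]$ of sequences converging to zero in~$\R$.

\begin{thm} \label{counterexample-thm}
There is a commutative local topological ring\/ $\R$ as above such that no exact functor\/ $\R\contra\rarrow R\modl$, for any ring $R$, induces a fully faithful functor on\/ $\sD^+$ or on\/~$\sD$.
\end{thm}

\begin{proof}
Let $k$ be a field and $V=k^\omega$. Let $V_n\subset V$ consist of the sequences whose first $n$ terms vanish. Make $V\oplus V$ a module over $\Lambda=k[x]/(x^2)$ by the rule $x(v,w)=(0,v)$. Let $\R=\Lambda\oplus V\oplus V$ be the trivial square-zero extension of $\Lambda$ by this module. This is a commutative local ring. The subspaces $0\oplus0\oplus V_n$ are ideals, and $\R$ is complete and separated in the topology they define.

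For $a$, $b\in k$, one has
$$
 x\cdot(a+bx,\,v,\,w)=(ax,\,0,\,v).
$$
So the kernel of $x\colon\R\rarrow\R$ equals its image. Therefore $\dotsb\xrightarrow{x}\R\xrightarrow{x}\R$ is a projective resolution of the contramodule $\R/x\R$. Use this resolution for every~$n$. Then~\eqref{diagonal} becomes
$$
 \R[[\omega]]\xrightarrow{\ x\ }\R[[\omega]]\xrightarrow{\ x\ }\R[[\omega]].
$$
Choose nonzero vectors $v_n\in V_n$. The sequence $r_n=(0,0,v_n)$ converges to zero and is annihilated by~$x$. If $r_n=xs_n$, then the middle component of $s_n$ is $v_n\ne0$, so no $s_n$ lies in the open ideal $0\oplus0\oplus V$. Thus $(r_n)\notin x\R[[\omega]]$, and condition~(d) of Theorem~\ref{unbounded-thm} fails.
\end{proof}

\Section{Accessibility under Weak Vop\v enka's Principle} \label{accessible-secn}

\emph{Weak Vop\v enka's principle} (WVP) says that there is no sequence of graphs $G_\alpha$, indexed by all ordinals, with exactly one homomorphism $G_\beta\rarrow G_\alpha$ for $\alpha\le\beta$ and none for $\alpha>\beta$. We need two of its consequences.
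\begin{enumerate}
\item[(W1)] Every full subcategory closed under limits in a locally presentable category is reflective~\cite[Theorem~6.22]{AR}.
\item[(W2)] For every class $C$ there is a cardinal $\kappa$ with the following property. For every ordinal $\beta$, there is an elementary embedding $j$ of the universe $V$ into a transitive class, with critical point $\kappa$, such that $j(\kappa)>\beta$ and $j(C)\cap V_\beta=C\cap V_\beta$. See~\cite[Theorem~1.6 and the remarks after Definition~1.3]{Wil}.
\end{enumerate}
We also use the following property of a strongly compact cardinal~$\sigma$ \cite[Section~22]{Kan}. For any set $X$, the set $I$ of all subsets of $X$ of cardinality less than $\sigma$ carries a $\sigma$-complete ultrafilter containing $\{Z\in I: x\in Z\}$ for every $x\in X$.

Let $\sB\subset R\modl$ be a reflective full subcategory. Denote by $F(X)\in\sB$ the reflection of $R^{(X)}$, and by $\eta_X\colon X\rarrow F(X)$ the map picking out the generators. Every function $c\colon X\rarrow B$ with $B\in\sB$ extends uniquely to an $R$-linear map $F(X)\rarrow B$. We write $t(c)$ for its value at $t\in F(X)$. By uniqueness, $t(c)$ is additive in $c$, and $h(t(c))=t(hc)$ for every morphism $h$ in~$\sB$.

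For $Z\subset X$, let $p_Z$ be the idempotent endomorphism of $F(X)$ that fixes the generators from $Z$ and annihilates the other ones. Its image is a copy of $F(Z)$. One has $(p_Zt)(c)=t(c_Z)$, where $c_Z$ agrees with $c$ on $Z$ and vanishes elsewhere.

\begin{lem} \label{compact-lemma}
Let $B\in\sB$, and let $\sigma>|B|$ be a strongly compact cardinal. For every $t\in F(X)$ there is a subset $Z\subset X$ with $|Z|<\sigma$ such that $t(c)=0$ for all $c\colon X\rarrow B$ vanishing on~$Z$.
\end{lem}

\begin{proof}
Suppose not. For each $Z\in I$ choose $c^Z\colon X\rarrow B$ vanishing on $Z$ with $t(c^Z)\ne0$. Take an ultrafilter on $I$ as above. Since $|B|<\sigma$, every function $I\rarrow B$ is constant almost everywhere. Taking this constant value is an $R$-linear map $\ell\colon B^I\rarrow B$.

The functions $c^Z$ assemble into a function $c\colon X\rarrow B^I$. For each $x\in X$, we have $c^Z(x)=0$ for almost all~$Z$. Hence $\ell c=0$, and so $\ell(t(c))=t(\ell c)=0$. But all the coordinates $t(c^Z)$ of $t(c)$ are nonzero, so $\ell(t(c))\ne0$.
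\end{proof}

\begin{lem} \label{strong-lemma}
Assume\/ \textup{WVP} and the existence of a proper class of strongly compact cardinals. Then there is an infinite cardinal $\kappa$ such that \par
\textup{(a)} for every $\alpha<\kappa$ there is a strongly compact cardinal $\sigma_\alpha$ with $|F(\alpha)|<\sigma_\alpha<\kappa$; \par
\textup{(b)} the map $r\colon F(\kappa)\rarrow\prod_{\alpha<\kappa}F(\alpha)$ with the components $p_\alpha$ is injective.
\end{lem}

\begin{proof}
For each ordinal $\alpha$, let $\sigma_\alpha$ be the least strongly compact cardinal above $|F(\alpha)|$. Put $g(\alpha)=(R,F(\alpha),\eta_\alpha,\sigma_\alpha)$, where the algebraic operations are included in the data. Apply~(W2) to the graph of~$g$. Taking $\beta$ large enough, we get an embedding $j$ with critical point $\kappa$ such that
$$
 j(g)(\alpha)=g(\alpha)\in V_{j(\kappa)}\qquad\text{for all $\alpha\le\kappa$}.
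$$
For $\alpha<\kappa$ this says that $j(g(\alpha))\in V_{j(\kappa)}$, so $g(\alpha)\in V_\kappa$. This proves~(a), and shows that $j$ fixes the ring $R$ and all its elements.

Since $j(g)(\kappa)=g(\kappa)$, the rule $\pi(f)=j(f)(\kappa)$ defines a map
$$
 \pi\colon\prod\nolimits_{\alpha<\kappa}F(\alpha)\rarrow F(\kappa).
$$
It is $R$-linear by elementarity. Let $x<\kappa$ and $f=r(\eta_\kappa(x))$. Then $f(\alpha)=\eta_\alpha(x)$ whenever $x<\alpha<\kappa$. As $j(x)=x$, it follows that $\pi(f)=\eta_\kappa(x)$. So the endomorphism $\pi r$ of $F(\kappa)$ fixes the generators, and is therefore the identity.
\end{proof}

\begin{thm} \label{accessible-thm}
Assume\/ \textup{WVP} and the existence of a proper class of strongly compact cardinals. Then every complete exact subcategory\/ $\sB\subset R\modl$ consists of all the modules $M$ for which\/ $\Hom_R(f,M)$ is bijective, for one fixed morphism~$f$. In particular, $\sB$ is accessibly embedded and locally presentable, and it has a projective generator.
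\end{thm}

\begin{proof}
By~(W1), the subcategory $\sB$ is reflective. Let $\kappa$ be as in Lemma~\ref{strong-lemma}. Given a set $X$, consider two submodules of $F(X)$. The first one, $F'$, is the directed union of the images of $p_Z$ over all $Z\subset X$ with $|Z|\le\kappa$. The second one, $F''$, is the intersection of the kernels of all the $R$-linear maps $F(X)\rarrow F(\alpha)$ with $\alpha<\kappa$.

We claim that $F(X)=F'+F''$. Let $t\in F(X)$. For each $\alpha<\kappa$, apply Lemma~\ref{compact-lemma} to $B=F(\alpha)$ and $\sigma=\sigma_\alpha$, obtaining a subset $Z_\alpha\subset X$ of cardinality less than~$\kappa$. The union $Z$ of these subsets has cardinality at most~$\kappa$. For every $c\colon X\rarrow F(\alpha)$, we have $(t-p_Zt)(c)=t(c-c_Z)=0$. Hence $t-p_Zt\in F''$.

Next, $F'\cap F''=0$. Indeed, let $t=p_Zt\in F''$ with $|Z|\le\kappa$. An injection $Z\rarrow\kappa$, extended by zero on the other generators, induces a map $h\colon F(X)\rarrow F(\kappa)$ that is injective on the image of~$p_Z$. Since $t\in F''$, we have $rh(t)=0$. By Lemma~\ref{strong-lemma}(b), it follows that $t=0$.

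Thus $F(X)=F'\oplus F''$. The projection onto $F'$ is an $R$-linear endomorphism of $F(X)$ fixing the generators, so it is the identity. We have shown that
\begin{equation} \label{bounded-arity}
 F(X)=\varinjlim\nolimits_{Z\subset X,\ |Z|\le\kappa}F(Z)
 \qquad\text{in $R\modl$}.
\end{equation}

The remaining step follows the proof of~\cite[Theorem~4.6(a)]{Pper}. Let $f_X\colon R^{(X)}\rarrow F(X)$ be the reflection map, and let $\sB'$ be the class of all modules $M$ for which $\Hom_R(f_\kappa,M)$ is bijective. This class contains $\sB$ and is closed under kernels. For $|Z|\le\kappa$ the map $f_Z$ is a retract of $f_\kappa$, and by~\eqref{bounded-arity} every $f_X$ is a colimit of such maps. So $\Hom_R(F(X),M)\simeq M^X$ for all $X$ and all $M\in\sB'$. Hence any $M\in\sB'$ admits a surjection $F(M)\rarrow M$, whose kernel $K\in\sB'$ admits a surjection from $F(K)$. Thus $M$ is the cokernel of a map $F(K)\rarrow F(M)$. As $\sB$ is closed under cokernels, $\sB'=\sB$.

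By~\cite[Lemmas~4.4 and~4.5]{Pper}, the last assertion follows.
\end{proof}

\begin{rem}
Vop\v enka's principle implies the hypothesis of Theorem~\ref{accessible-thm}, but if it is consistent, the converse implication is not provable. Indeed, the principle yields an extendible cardinal~$\delta$. Such a $\delta$ is a Woodin cardinal, and $V_\delta$ has a proper class of strongly compact cardinals (see~\cite[Sections~23, 24, and~26]{Kan}). Take the least $\delta$ with these two properties. The model $(V_\delta,V_{\delta+1})$ satisfies WVP by~\cite[Corollary~1.7]{Wil}. By the minimality of $\delta$, it does not satisfy Vop\v enka's principle.
\end{rem}

\Section{An Abelian Subcategory without a Generator} \label{no-generator-secn}

We now show that WVP cannot be omitted.

\begin{thm} \label{no-generator-thm}
If\/ \textup{WVP} fails, then there is a ring $S$ and a complete exact subcategory of $S\modl$ that has no set of generators.
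\end{thm}

The subcategory will be built in a functor category. By a \emph{structure} we mean a nonempty set with a unary relation $U$ and three binary relations $\varepsilon$, $\rho$, and~$\nu$. Homomorphisms are maps preserving the relations, and substructures carry the induced relations. Let $\sK$ be a skeleton of the category of at most countable structures. Let $W=\boQ\langle x,\partial\rangle$ be the Weyl algebra, acting on $L=\boQ[x]$ as usual. Denote by $\sA$ the category of functors $\sK^\rop\rarrow W\modl$.

The category $\sA$ is locally presentable and abelian, with a projective generator. By Theorem~\ref{pd-one-thm}, it is equivalent to a complete exact subcategory of a module category. So it suffices to find a complete exact subcategory of $\sA$ without a set of generators.

The \emph{elements} of an object $M\in\sA$ are those of the disjoint union of the modules $M(C)$, \,$C\in\sK$. The \emph{cardinality} of $M$ is that of this union. To a structure $\Gamma$ we assign the nonzero object $N(\Gamma)\in\sA$ given by
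$$
 N(\Gamma)(C)=L^{(\Hom(C,\Gamma))}.
$$
Every element of $N(\Gamma)$ lies in the subobject $N(\Gamma')$ for some countable substructure $\Gamma'\subset\Gamma$. The argument in the next lemma is due to Prze\'zdziecki~\cite[Section~3]{Prz}.

\begin{lem} \label{linearization-lemma}
Every morphism $N(\Gamma)\rarrow N(\Gamma')$ is a finite\/ $\boQ$-linear combination of morphisms induced by homomorphisms\/ $\Gamma\rarrow\Gamma'$.
\end{lem}

\begin{proof}
The $W$-module $N(\Gamma)(C)$ is generated by the kernel $\boQ^{(\Hom(C,\Gamma))}$ of~$\partial$. So a morphism $f$ is determined by its values $f_C\in\boQ^{(\Hom(C,\Gamma'))}$ on the inclusions of the countable substructures $C\subset\Gamma$. These values are compatible with restriction. Therefore the size of the support of $f_C$ is a nondecreasing function of~$C$. As the poset of all such $C$ is countably directed, this function is bounded. Let it attain its maximum at~$C_0$.

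For $C\supset C_0$, restriction maps the support of $f_C$ bijectively onto that of $f_{C_0}$ and preserves the coefficients. Hence the elements of these supports glue to finitely many homomorphisms $\Gamma\rarrow\Gamma'$, and $f$ is the corresponding linear combination.
\end{proof}

Let $D$ be a countably complete ultrafilter on a set~$I$, possibly a principal one. Since $L$ and the structures $C\in\sK$ are countable, the ultraproduct $\prod_iN(\Gamma_i)/D$ is naturally isomorphic to $N(\prod_i\Gamma_i/D)$. Indeed, in a family of finite linear combinations, the number of terms and the coefficients are constant almost everywhere. Moreover, a homomorphism $C\rarrow\prod_i\Gamma_i/D$ is the same as a family of homomorphisms $C\rarrow\Gamma_i$, given for almost all $i$ and considered up to equality almost everywhere. Denote the resulting projection by
$$
 q_D\colon\prod\nolimits_iN(\Gamma_i)\rarrow
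 N\bigl(\textstyle\prod_i\Gamma_i/D\bigr).
$$

\begin{lem} \label{slender-lemma}
Every morphism $f\colon\prod_{i\in I}N(\Gamma_i)\rarrow N(\Gamma')$ has the form $f=\sum_Df_Dq_D$. Here $D$ ranges over the countably complete ultrafilters on $I$, the $f_D$ are morphisms $N(\prod_i\Gamma_i/D)\rarrow N(\Gamma')$, and only finitely many $f_D$ are nonzero at any given $C\in\sK$.
\end{lem}

\begin{proof}
Free $\boQ[x]$-modules are slender (see~\cite{Lady} or~\cite[Chapter~III]{EM}). By the \L o\'s--Eda theorem~\cite[Theorem~III.3.2]{EM}, a linear map from a product of modules to a slender module factors through a finite direct sum of ultraproducts over countably complete ultrafilters. This gives the desired decomposition over $\boQ[x]$ at each~$C$.

For $Y\subset I$, let $e_Y$ be the projector of $\prod_iN(\Gamma_i)$ onto the factors indexed by~$Y$. At each $C$, the summand $f_Dq_D$ equals $fe_Y$ for all sufficiently small $Y\in D$. Since $fe_Y$ is a morphism in $\sA$, the maps $f_D$ commute with $\partial$ and are natural in~$C$.
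\end{proof}

From now on, let $(G_\alpha)$ be a sequence of graphs witnessing the failure of WVP. Choose a strictly increasing sequence of infinite cardinals $\tau_\gamma\ge|G_{\gamma+1}|$, indexed by all ordinals~$\gamma$. Let $\Gamma_\gamma$ be a structure of cardinality $\tau_\gamma$ in which
\begin{itemize}
\item $\nu$ is the relation of inequality;
\item $\rho$ is a relation whose only endomorphism is the identity (such a relation exists on every set~\cite{VPH});
\item $\varepsilon$ is a relation on $U$, and the graph $(U,\varepsilon)$ is isomorphic to $G_{\gamma+1}$.
\end{itemize}
The relation $\nu$ remains inequality in substructures and ultraproducts. So all homomorphisms between the structures considered below are injective.

Put $N_\gamma=N(\Gamma_\gamma)$. Call a set, or an object of $\sA$, \emph{$\gamma$-small} if no inaccessible cardinal is greater than $\tau_\gamma$ and at most equal to its cardinality. (If there is no inaccessible cardinal above $\tau_\gamma$, then everything is $\gamma$-small.) The object $N_\gamma$ is $\gamma$-small, and $\gamma$-smallness is preserved by unions and products of $\gamma$-small families.

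\begin{lem} \label{rigidity-lemma}
\textup{(a)} If $I$ is $\gamma$-small, then every morphism $N_\gamma^I\rarrow N_\gamma$ is a finite\/ $\boQ$-linear combination of projections. \par
\textup{(b)} Let $(\beta_i)_{i\in I}$ be any family of ordinals different from~$\gamma$. Then every element of $\prod_iN_{\beta_i}$ lies in the image of a morphism from a $\gamma$-small object $T$ with\/ $\Hom_\sA(T,N_\gamma)=0$.
\end{lem}

\begin{proof}
Part~(a): Decompose the morphism as in Lemma~\ref{slender-lemma}, and suppose that $f_D\ne0$. By Lemma~\ref{linearization-lemma}, there is a homomorphism $h\colon\Gamma_\gamma^I/D\rarrow\Gamma_\gamma$. It is injective, and its composition with the diagonal map $\Gamma_\gamma\rarrow\Gamma_\gamma^I/D$ is the identity. So the diagonal map is bijective, which means that $D$ is $\tau_\gamma^+$-complete.

If $D$ were nonprincipal, its completeness would be a measurable, hence inaccessible, cardinal greater than $\tau_\gamma$ and at most~$|I|$. So $D$ is principal and $q_D$ is a projection. By Lemma~\ref{linearization-lemma} and the rigidity of $\Gamma_\gamma$, the morphism $f_D$ is a scalar. Evaluating at any $C$ with $N_\gamma(C)\ne0$, we see that only finitely many of these scalars are nonzero.

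Part~(b): Let $z=(z_i)$ be an element. If $\beta_i<\gamma$, put $\Gamma'_i=\Gamma_{\beta_i}$. If $\beta_i>\gamma$, choose a substructure $\Gamma'_i\subset\Gamma_{\beta_i}$ of cardinality exactly $\tau_\gamma^+$ such that $z_i$ lies in $N(\Gamma'_i)$. The pairs $(\Gamma'_i,z_i)$ fall into at most $2^{\tau_\gamma^+}$ isomorphism classes. Let $J\subset I$ index a set of representatives, and put $T=\prod_{j\in J}N(\Gamma'_j)$. This object is $\gamma$-small. The chosen isomorphisms with the representatives define a morphism $T\rarrow\prod_iN_{\beta_i}$ taking $(z_j)_{j\in J}$ to~$z$.

Suppose that $\Hom_\sA(T,N_\gamma)\ne0$. By Lemmas~\ref{linearization-lemma} and~\ref{slender-lemma}, there is a homomorphism $h\colon\prod_j\Gamma'_j/D\rarrow\Gamma_\gamma$ for some ultrafilter $D$ on~$J$. If $\beta_j>\gamma$ for almost all $j$, then the source of $h$ has more than $\tau_\gamma$ elements, contrary to the injectivity of~$h$. Otherwise $\beta_j+1\le\gamma$ for almost all~$j$. Then the homomorphisms $G_\gamma\rarrow G_{\beta_j+1}$ define a homomorphism from $G_\gamma$ to the graph $(U,\varepsilon)$ of the ultraproduct. Composing it with $h$, we get a homomorphism $G_\gamma\rarrow G_{\gamma+1}$, which does not exist.
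\end{proof}

Let $\sC_\gamma\subset\sA$ consist of the objects isomorphic to $N_\gamma^I$ with $I$ $\gamma$-small. By Lemma~\ref{rigidity-lemma}(a), the exact functor $\Hom_\boQ({-},N_\gamma)$ is an anti-equivalence from the category of vector spaces of $\gamma$-small dimension to~$\sC_\gamma$. Hence $\sC_\gamma$ is closed under kernels, cokernels, and images. (Embeddings of the dual category of vector spaces in the absence of measurable cardinals go back to Isbell; see~\cite[Section~4]{ABCPR}.) Let $\sB_\gamma\subset\sA$ consist of the objects in which every $\gamma$-small set of elements is contained in a subobject belonging to~$\sC_\gamma$.

\begin{lem} \label{closure-lemma}
The subcategory\/ $\sB_\gamma\subset\sA$ is complete exact.
\end{lem}

\begin{proof}
Let $Y$ be a $\gamma$-small set of elements in a product of objects of~$\sB_\gamma$. Then $Y$ lies in a subobject isomorphic to $N_\gamma^J$ for some set~$J$. Call two indices in $J$ equivalent if every element of $Y$ has equal coordinates at them. The set $J'$ of equivalence classes is $\gamma$-small, and $Y$ lies in the diagonal copy of $N_\gamma^{J'}$ in $N_\gamma^J$. So $\sB_\gamma$ is closed under products.

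Let $f\colon M\rarrow M'$ be a morphism in~$\sB_\gamma$. In the rest of the proof, $H$, $H'$, and $H''$ denote subobjects belonging to $\sC_\gamma$; they are $\gamma$-small. A $\gamma$-small subset of $\ker f$ lies in some $H\subset M$, and $f(H)$ lies in some $H'\subset M'$. So this subset lies in $\ker(H\to H')\in\sC_\gamma$.

A $\gamma$-small subset of $\coker f$ lies in the image of some $H'\subset M'$. Choose $H\subset M$ with $H'\cap f(M)\subset f(H)$, and then $H''\subset M'$ containing both $H'$ and $f(H)$. The image of $H'$ in $\coker f$ is $H'/(H'\cap f(H))$. This is the image of the morphism $H'\rarrow\coker(H\to H'')$, so it belongs to~$\sC_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{no-generator-thm}]
Let $\sB\subset\sA$ consist of the objects isomorphic to $\prod_{\beta<\alpha}B_\beta$, where $\alpha$ is an ordinal and $B_\beta\in\sB_\beta$. We claim that
\begin{equation} \label{orthogonality}
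 \Hom_\sA\Bigl(\prod\nolimits_{\beta<\alpha,\ \beta\ne\gamma}B_\beta,\ B'\Bigr)=0
 \qquad\text{for all $\gamma$ and all $B'\in\sB_\gamma$}.
\end{equation}
Any element of the source lies in a subobject which is a product of objects $N_\beta$ with $\beta\ne\gamma$. So it lies in the image of an object $T$ as in Lemma~\ref{rigidity-lemma}(b). A morphism $T\rarrow B'$ has $\gamma$-small image, hence factors through a power of $N_\gamma$, and therefore vanishes. This proves~\eqref{orthogonality}.

By~\eqref{orthogonality}, every morphism $\prod_\beta B_\beta\rarrow\prod_\beta B'_\beta$ in $\sB$ is a product of morphisms $B_\beta\rarrow B'_\beta$. Products in $\sA$ are exact, so Lemma~\ref{closure-lemma} shows that $\sB$ is complete exact. Finally, given a set of objects of $\sB$, we can use one ordinal $\alpha$ for all of them. By~\eqref{orthogonality}, none of them has a nonzero morphism to the nonzero object $N_\alpha\in\sB$.
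\end{proof}

\begin{cor}
Consider the following statements about the complete exact subcategories\/ $\sB\subset R\modl$, for all rings~$R$: \par
\textup{(a)} every such\/ $\sB$ is reflective and has a projective generator; \par
\textup{(b)} every such\/ $\sB$ has a set of generators; \par
\textup{(c)} every such\/ $\sB$ is accessibly embedded and locally presentable; \par
\textup{(d)} every such\/ $\sB$ is equivalent to $E^\perp$ for a cyclic flat module $E$ of projective dimension at most~$1$ over some ring. \par
Each of\/ \textup{(a)} and\/ \textup{(b)} is equivalent to\/ \textup{WVP}, and each of\/ \textup{(c)} and\/ \textup{(d)} implies it. If there is a proper class of strongly compact cardinals, then all four statements are equivalent to\/ \textup{WVP}.
\end{cor}

\begin{proof}
WVP implies~(a) by~(W1), the reflection of $R$ being a projective generator. Each of~(a), (c), and~(d) implies~(b), and (b) implies WVP by Theorem~\ref{no-generator-thm}. The last assertion follows from Theorems~\ref{accessible-thm} and~\ref{pd-one-thm}.
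\end{proof}

\bigskip
\end{document}
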